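\documentclass[10pt]{article}
\usepackage{amsmath,amsthm,amsfonts,amssymb}
\usepackage{a4wide}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\def\Z{{\mathbb Z}}
\def\F{{\mathbb F}}
\def\Norm{{\mathrm{Norm}}}
\def\Cay{{\mathrm{Cay}}}
\def\NL{{\mathrm{NL}}}

\title{Lifting Negative Latin Square Type Cayley Graphs\\ without Cyclotomy}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
We give two constructions of strongly regular Cayley graphs of negative Latin square type. The first lifts two disjoint graphs by means of a pencil of elliptic quadrics. The second lifts an arbitrary graph of this type on $\Z_p^{2t}$ to $\Z_p^{2T}$ for every $T\ge 3t$, and also to abelian $p$-groups of arbitrary exponent. The recursive construction of Momihara and Xiang \cite{MX14} requires a union of cyclotomic classes as its input and requires $t\mid T$; both restrictions are thus removed. In particular, the parameters of the elliptic quadrics, $v=p^{2T}$ and $k=(p^{T-b}-1)(p^T+1)$, are realized for all $T\ge 3b$, whether or not $b$ divides $T$. We also obtain amorphic association schemes of negative Latin square type on $\Z_p^{2T}$ with more than $p^{(T-9)/4}$ classes, for every $T\ge 6$.
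\end{abstract}

\section{Introduction}

We take for granted the basic theory of strongly regular graphs (srgs) and partial difference sets, for which \cite{BvM} and \cite{M94} may be consulted. The translation into two-weight codes and two-intersection sets is explained in \cite{CK86}.

Let $A$ be a finite abelian group, and let $D=-D$ be a subset of $A\setminus\{0\}$. In the Cayley graph $\Cay(A,D)$, two elements of $A$ are joined when their difference lies in $D$. We call $D$ an {\it $\NL_r(n)$ set} if this graph is strongly regular with the {\it negative Latin square type} parameters
\[
(v,k,\lambda,\mu)=(n^2,\ r(n+1),\ r^2+3r-n,\ r^2+r).
\]
It is convenient to admit $\emptyset$ and $A\setminus\{0\}$, with $r=0$ and $r=n-1$. For a prime power $n$, partial spreads realize all Latin square type parameters. In contrast, the values of $r$ for which an $\NL_r(n)$ set exists are far from being known. Momihara and Xiang proved the following two lifting theorems (we use the numbering of the arXiv version of their paper).

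\begin{theorem}[{\cite[Theorem 3.1]{MX14}}]\label{thm:MX1}
Let $n=p^t$, and let $C_0$ be a subgroup of index $e$ of $\F_n^\ast$ containing $\F_p^\ast$. Suppose that $\Cay(\F_n,C_0)$ is strongly regular, and let $k$ be the size of the associated subdifference set of the Singer difference set. Then a union of $k$ cyclotomic classes of order $e$ of $\F_{n^2}$ is an $\NL_r(n)$ set, where $r=k(n-1)/e$.
\end{theorem}

\begin{theorem}[{\cite[Theorem 4.3 and Remark 4.4]{MX14}}]\label{thm:MX2}
Let $n$ be a prime power and let $e>1$ divide $n-1$. Suppose that a union of cyclotomic classes of order $e$ of $\F_{n^2}$ is an $\NL_r(n)$ set. Then, for $m\ge1$ and $\epsilon\in\{0,1\}$, an elliptic quadratic form on $\F_n^{2m}$ yields an $\NL_{r'}(n^m)$ set with $r'=(r+\epsilon)n^{m-1}-\epsilon$.
\end{theorem}

Theorem~\ref{thm:MX2} extends the affine polar graphs \cite{CK86} and the construction of Feng, Wen, Xiang and Yin \cite{FWXY}. Its input must be invariant under the elements of norm one, and its output lives on a vector space over $\F_n$. Later work has gone in three directions.

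First, quadratic forms have been replaced by pseudo-quadratic bent functions \cite{CP13} and by vectorial dual-bent functions (see \cite{WF} and its references), and further cyclotomic families have been found \cite{MX18}. The negative Latin square type sets obtained from such functions are preimages of special subsets of a field, such as $\{0\}$ or unions of cyclotomic classes.

Second, there are product theorems, due to Polhill \cite{P08a,P08b}, to Polhill, Davis and Smith \cite{PDS}, and to Jedwab and Li \cite{JL}. Like the earlier construction of Davis and Xiang \cite{DX04}, they reach groups that are not elementary abelian. They start from a partition of a group into partial difference sets of equal or almost equal sizes. For instance, the packings lifted in \cite{JL} have two, three or four parts. Some generalized Denniston sets \cite{LDHJP,SM} also have negative Latin square type.

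Third, Golubyatnikov \cite{Gol} has recently lifted srgs with $r=n/3-\epsilon$ on $n^2$ vertices to srgs with $r=n-\epsilon$ on $9n^2$ vertices, given a suitable $\F_3$-valued function on a group of order $n^2$. This is the work closest to ours. It is confined to the ratio $(r+\epsilon)/n=1/3$, but it applies to graphs that are not Cayley graphs and to $n=12$, which we do not treat.

Our main result applies to a single set, about which nothing is assumed except its parameters.

\begin{theorem}\label{thm:main}
Let $p$ be a prime and $n=p^t$, and suppose that $\Z_p^{2t}$ contains an $\NL_r(n)$ set. Let $\epsilon\in\{0,1\}$ satisfy $0<r+\epsilon<n$, and let $b$ be an integer with $1\le b\le t$ and $p^{t-b}\mid r+\epsilon$. (The choice $b=t$ is always allowed.) Let $G$ be a group of order $p^{2s}$ of one of the following forms:
\begin{enumerate}
\item[(1)] $G=\Z_p^{2s}$, where $b\le s\le t$ or $s\ge 2b$;
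\item[(2)] $G=\prod_{j=1}^h\Z_{p^{\ell_j}}^{2d_j}$, where $\ell_j\ge1$ and $b\le d_j\le t$ for all $j$.
\end{enumerate}
Then $\Z_p^{2t}\times G$ contains an $\NL_{r'}(np^s)$ set with $r'=(r+\epsilon)p^s-\epsilon$.
\end{theorem}

The parameters in Theorem~\ref{thm:MX2} are those with $t\mid s$. The other values of $s$ give many parameter sets which, as far as we know, are new. For example, when $T$ is prime, the infinite families known to us provide $\NL_r(p^T)$ sets for a number of values of $r$ that is bounded in terms of $p$. Corollary~\ref{cor:semi} provides at least $p^{(T-9)/4}$ values for every $T\ge6$. Moreover, the subfield examples of Theorem~\ref{thm:MX1} have $r=p^{T-b}-1$ and $n=p^T$ with $b\mid T$. Corollary~\ref{cor:sub} removes this divisibility condition for $T\ge 3b$.

Theorem~\ref{thm:main} is proved in Section~\ref{sec:twist}. Before that, in Section~\ref{sec:pencil}, we give another construction which needs no cyclotomy. Like Theorem~\ref{thm:MX1}, it squares the order of the group and supplies starters for the recursion. Association schemes are considered in Section~\ref{sec:asso}.

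\section{Background on character sums and strongly regular Cayley graphs}

We write $\widehat A$ for the character group of $A$ and $\chi_0$ for the trivial character, and we put $\chi(S)=\sum_{g\in S}\chi(g)$ for $S\subseteq A$. The symbol $[P]$ equals $1$ if the statement $P$ holds and $0$ otherwise. The following criterion is standard.

\begin{lemma}[{\cite[Corollary 3.3]{M94}}]\label{lem:char}
Let $|A|=n^2$, and let $D\subseteq A\setminus\{0\}$ have size $r(n+1)$, where $r$ is an integer. Then $D$ is an $\NL_r(n)$ set if and only if $\chi(D)\in\{r,r-n\}$ for all $\chi\ne\chi_0$.
\end{lemma}

Let $|A|=n^2$, $\rho n\in\Z$ and $\epsilon\in\{0,1\}$. We say that $S\subseteq A$ is a {\it $(\rho,\epsilon)$-set} if $[0\in S]=\epsilon$ and $S\setminus\{0\}$ is an $\NL_{\rho n-\epsilon}(n)$ set. Such a set has size $\rho n^2+n(\rho-\epsilon)$. Hence, by Lemma~\ref{lem:char}, $S$ is a $(\rho,\epsilon)$-set if and only if there is a subset $S^\ast$ of $\widehat A$ such that $[0\in S]=[\chi_0\in S^\ast]=\epsilon$ and
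\begin{equation}\label{eq:dual}
\chi(S)=\rho n^2[\chi=\chi_0]+n\bigl(\rho-[\chi\in S^\ast]\bigr)\qquad\mbox{for all }\chi\in\widehat A.
\end{equation}

We will need the following well-known property of disjoint sets.

\begin{lemma}\label{lem:disj}
For $i=1,2$, let $D_i$ be an $\NL_{r_i}(n)$ set in $A$. If $D_1\cap D_2=\emptyset$, then no nontrivial character $\chi$ satisfies both $\chi(D_1)=r_1-n$ and $\chi(D_2)=r_2-n$.
\end{lemma}

\begin{proof}
Regard $D_i$ as a $(\rho_i,0)$-set with $\rho_i=r_i/n$. Summing (\ref{eq:dual}) over all $\chi$ gives $|D_i^\ast|=|D_i|$. By (\ref{eq:dual}), the Fourier transform of $g\mapsto[g\in D_i]-\rho_i$ is $\chi\mapsto-n([\chi\in D_i^\ast]-\rho_i)$. Parseval's identity now gives
\[
\sum_{g\in A}([g\in D_1]-\rho_1)([g\in D_2]-\rho_2)=\sum_{\chi\in\widehat A}([\chi\in D_1^\ast]-\rho_1)([\chi\in D_2^\ast]-\rho_2).
\]
Expanding both sides, we find $|D_1^\ast\cap D_2^\ast|=|D_1\cap D_2|=0$.
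\end{proof}

From now on, $n=p^t$ and $W$ is the additive group of $\F_{n^2}$. We identify $\Z_p^{2t}$ with $W$ by any group isomorphism. Let $\psi$ be the canonical additive character of $\F_n$, and let $\Norm(w)=w^{n+1}$. The characters of $W$ are
\[
\phi_u(w)=\psi(u^nw+uw^n),\qquad u\in W.
\]
Only one exponential sum has to be evaluated, and it is classical.

\begin{lemma}\label{lem:gauss}
For $\beta\in\F_n^\ast$ and $u\in W$,
\[
\sum_{w\in W}\phi_u(w)\,\psi(\beta\,\Norm(w))=-n\,\psi(-\Norm(u)/\beta).
\]
\end{lemma}

\begin{proof}
We have $\beta\,\Norm(w)+u^nw+uw^n=\beta\,\Norm(w+u/\beta)-\Norm(u)/\beta$. The norm takes each nonzero value $n+1$ times, so $\sum_{w}\psi(\beta\,\Norm(w))=1-(n+1)=-n$.
\end{proof}

Finally, we recall a case of uniform cyclotomy.

\begin{theorem}[\cite{BMW82}]\label{thm:unif}
For a prime power $q$, every union of $j$ cyclotomic classes of order $q+1$ of $\F_{q^4}$ is an $\NL_{j(q-1)}(q^2)$ set.
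\end{theorem}

\section{Lifting two disjoint graphs via a pencil of quadrics}\label{sec:pencil}

The elliptic quadrics $\Norm(w)=cxy$, $c\in\F_n^\ast$, in $W\times\F_n\times\F_n$ share two projective points and the tangent planes at these points. We take several of these quadrics and replace the two points by cones inside the tangent planes. Exchanging a cone in a tangent hyperplane is known as pivoting \cite{DHOP}, and pencils of elliptic quadrics were used to construct $m$-ovoids in \cite{CePa}.

Let $1\le a\le n-1$. For $i=1,2$, let $D_i\subseteq W$ be an $\NL_{r_i}(n)$ set with $r_i=a-\epsilon_i$, where $\epsilon_i\in\{0,1\}$. Put $S_i=D_i$ if $\epsilon_i=0$ and $S_i=D_i\cup\{0\}$ if $\epsilon_i=1$. Choose any $a$-subset $C$ of $\F_n^\ast$, and let
\[
P=\{(w,y,x)\in W\times\F_n^\ast\times\F_n^\ast\mid \Norm(w)/(xy)\in C\}.
\]

\begin{theorem}\label{thm:pencil}
If $D_1\cap D_2=\emptyset$, then
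\[
D=P\cup(S_1\times\F_n^\ast\times\{0\})\cup(S_2\times\{0\}\times\F_n^\ast)\cup\bigl((D_1\cup D_2)\times\{0\}\times\{0\}\bigr)
\]
is an $\NL_r(n^2)$ set in $W\times\F_n\times\F_n$, where $r=a(n-1)+r_1+r_2$.
\end{theorem}

\begin{proof}
Note that $r=a(n+1)-\epsilon_1-\epsilon_2$ and $0\notin D$. Let $\chi(w,y,x)=\phi_u(w)\psi(vy+zx)$. Solving for $x$ in the definition of $P$, we get
\[
\chi(P)=\sum_{c\in C}\sum_{y\ne0}\psi(vy)\sum_{w\ne0}\phi_u(w)\,\psi\Bigl(\frac{z\,\Norm(w)}{cy}\Bigr).
\]
If $z\neq 0$, the innermost sum equals $-n\psi(-cy\,\Norm(u)/z)-1$ by Lemma~\ref{lem:gauss}. Hence
\[
\chi(P)=\begin{cases}
a(n+1)-an[v=0]-n^2\,|\{c\in C\mid vz=c\,\Norm(u)\}|, & \mbox{if } z\ne0,\\
a\,(n[v=0]-1)(n^2[u=0]-1), & \mbox{if } z=0.
\end{cases}
\]
The other three parts of $D$ contribute
\[
\chi(D\setminus P)=n[v=0]\,\phi_u(S_1)+n[z=0]\,\phi_u(S_2)-\epsilon_1-\epsilon_2.
\]
Put $\delta_i=[\phi_u\in S_i^\ast]$. By (\ref{eq:dual}), we have $\phi_u(S_i)=an[u=0]+a-n\delta_i$. Adding the two contributions gives
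\[
\chi(D)=\begin{cases}
r-n^2\,|\{c\in C\mid vz=c\,\Norm(u)\}|, & \mbox{if } v\ne0,\ z\ne0,\\
r-n^2\delta_1, & \mbox{if } v=0,\ z\ne0,\\
r-n^2\delta_2, & \mbox{if } v\ne0,\ z=0,\\
r-n^2(\delta_1+\delta_2)+a(n+1)n^2[u=0], & \mbox{if } v=z=0.
\end{cases}
\]
In the first case at most one $c$ is counted. In the last case, if $u\ne0$, then $\delta_1+\delta_2\le1$ by Lemma~\ref{lem:disj}. Thus $\chi(D)\in\{r,r-n^2\}$ for all $\chi\ne\chi_0$. For $\chi=\chi_0$ we have $\delta_i=\epsilon_i$, and so $|D|=r(n^2+1)$. Lemma~\ref{lem:char} finishes the proof.
\end{proof}

We apply this to the semi-primitive examples.

\begin{corollary}\label{cor:pencil}
Let $q$ be a prime power and $1\le j\le(q+1)/2$. Then the elementary abelian group of order $q^8$ contains an $\NL_r(q^4)$ set with $r=(q-1)\bigl(j(q^2+1)+q+1\bigr)$.
\end{corollary}

\begin{proof}
Let $n=q^2$ and $a=j(q-1)+1$. For $D_1$ and $D_2$ take two disjoint unions of $j$ classes from Theorem~\ref{thm:unif}, so that $\epsilon_1=\epsilon_2=1$.
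\end{proof}

\section{Strongly regular Cayley graphs from twisted labellings}\label{sec:twist}

Fix $b\ge1$ and let $\Lambda=\Z_p^b$. Let $A$ be an abelian group of order $M^2$. A map $F:A\to\Lambda$ is called a {\it labelling} if, for each $\chi\in\widehat A$, there is an element $F^\ast(\chi)\in\Lambda$ such that
\[
\sum_{g\in A}\alpha(F(g))\chi(g)=M\alpha(F^\ast(\chi))\qquad\mbox{for all nontrivial }\alpha\in\widehat\Lambda.
\]
A {\it layer of size $q$} in $A$ is a pair of subgroups $(H,U)$, with $U\le H$, such that $U$ and $A/H$ are elementary abelian $p$-groups of order $q$. Note that $|H/U|=(M/q)^2$. A {\it partial labelling} for this layer is a map $F:A\setminus H\to\Lambda$ with the following two properties:
\begin{itemize}
\item[(L1)] on each coset of $U$ contained in $A\setminus H$, the map $F$ takes all values equally often;
\item[(L2)] for each $\chi\in\widehat A$ that is nontrivial on $U$, there is an element $F^\ast(\chi)\in\Lambda$ such that
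\[
\sum_{g\in A\setminus H}\alpha(F(g))\chi(g)=M\alpha(F^\ast(\chi))\qquad\mbox{for all nontrivial }\alpha\in\widehat\Lambda.
\]
\end{itemize}
These are objects of Latin square type. They are versions of the LP-packings and LP-partitions of Jedwab and Li \cite{JL}, and their construction from local rings goes back to Leung and Ma \cite{LM90}. The next lemma is therefore essentially known. We prove it in the form that we need.

\begin{lemma}\label{lem:label}
Let $G=\prod_{j=1}^h\Z_{p^{\ell_j}}^{2d_j}$, where $h\ge0$, $\ell_j\ge1$ and $d_j\ge b$. Then $G$ has a labelling. If $h\ge1$, then $G$ has a layer $(H,U)$ of size $p^{d_h}$ which admits a partial labelling, and for which $H/U$ is isomorphic to the product obtained by replacing $\ell_h$ with $\ell_h-1$.
\end{lemma}

\begin{proof}
We use induction on $\sum_j\ell_j$. The zero map is a labelling of the trivial group, so let $h\ge1$. Write $\ell=\ell_h$, $q=p^{d_h}$ and $|G|=M^2$.

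Let $R$ be the Galois ring of characteristic $p^\ell$ with residue field $\F_q$ (see \cite{Wan}); for $\ell=1$ this is just $\F_q$. Its additive group is $\Z_{p^\ell}^{d_h}$, its ideals are the $p^iR$, and its unit group is $R^\times=R\setminus pR$. Fix an additive character $\Psi$ of $R$ that is nontrivial on $p^{\ell-1}R$. Every additive character of $R$ has the form $x\mapsto\Psi(zx)$, and this character is nontrivial on $p^{\ell-1}R$ exactly when $z\in R^\times$. Subtracting the sum over $pR$ from the sum over $R$, we have
\begin{equation}\label{eq:units}
\sum_{y\in R^\times}\Psi(zy)=|R|\,[z=0]-|pR|\,[z\in p^{\ell-1}R]\qquad (z\in R).
\end{equation}

Write $G=K\times R\times R$. By induction, $K$ has a labelling $F_K$. Put
\[
H=K\times pR\times R,\qquad U=\{0\}\times\{0\}\times p^{\ell-1}R.
\]
This is a layer of size $q$, and $H/U$ is as claimed. Since $p^b\mid q$, there is a map $L:R\to\Lambda$ which takes all values equally often on each coset of $p^{\ell-1}R$. Define
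\[
F(\kappa,y,x)=F_K(\kappa)+L(x/y)\qquad(\kappa\in K,\ y\in R^\times,\ x\in R).
\]
Then (L1) holds. A character that is nontrivial on $U$ has the form $\chi_K(\kappa)\Psi(vy+zx)$ with $z\in R^\times$. The sum in (L2) is the product of $|K|^{1/2}\alpha(F_K^\ast(\chi_K))$ and
\[
\sum_{c\in R}\alpha(L(c))\sum_{y\in R^\times}\Psi((v+zc)y)=|R|\,\alpha(L(-v/z))-|pR|\sum_{c\in-v/z+p^{\ell-1}R}\alpha(L(c)),
\]
where we used (\ref{eq:units}). The last sum vanishes. So (L2) holds with $F^\ast(\chi)=F_K^\ast(\chi_K)+L(-v/z)$.

By induction, $H/U$ has a labelling $F_0$. Extend $F$ to $G$ by $F(g)=F_0(g+U)$ for $g\in H$, and consider $\sum_{g\in G}\alpha(F(g))\chi(g)$ for nontrivial $\alpha$. If $\chi$ is nontrivial on $U$, then the sum over $H$ vanishes and (L2) applies. If $\chi$ is trivial on $U$, then the sum over $G\setminus H$ vanishes by (L1). The sum over $H$ is then $q\cdot(M/q)\,\alpha(F_0^\ast(\overline\chi))$, where $\overline\chi$ is the character of $H/U$ induced by $\chi$. Hence $F$ is a labelling.
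\end{proof}

The next lemma is the heart of the construction. We shift a partial labelling along $U$ by an amount depending on $\Norm(w)$. This multiplies the character sums by $-n$, and so turns Latin square type into negative Latin square type.

Let $(H,U)$ be a layer of size $q\le n$ in a group $A$ of order $M^2$, and let $F$ be a partial labelling for it. Because $q\le n$, we can choose homomorphisms of additive groups
\[
\eta:A\to\F_n\ \mbox{ with kernel } H,\qquad\mbox{and}\qquad \pi:\F_n\to U\ \mbox{ surjective}.
\]

\begin{lemma}\label{lem:key}
Let $S$ be a $(\rho,\epsilon)$-set in $W\times(H/U)$, and let $\Gamma$ be a subset of $\Lambda$ with $|\Gamma|=\rho|\Lambda|$. Define
\begin{align*}
X&=\bigl\{(w,g)\in W\times(A\setminus H)\ \big|\ F\bigl(g-\pi(\Norm(w)/\eta(g))\bigr)\in\Gamma\bigr\},\\
Y&=\{(w,g)\in W\times H\mid (w,g+U)\in S\}.
\end{align*}
Then $X\cup Y$ is a $(\rho,\epsilon)$-set in $W\times A$.
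\end{lemma}

\begin{proof}
Put $E=\{g\in A\setminus H\mid F(g)\in\Gamma\}$. Since $\eta$ is constant on the cosets of $U$, for fixed $w$ the map $g\mapsto g+\pi(\Norm(w)/\eta(g))$ acts as a translation on each coset of $U$ in $A\setminus H$. Therefore
\begin{equation}\label{eq:X}
X=\bigl\{\bigl(w,\ g+\pi(\Norm(w)/\eta(g))\bigr)\ \big|\ w\in W,\ g\in E\bigr\},
\end{equation}
and each element is listed once. Let $\theta(w,g)=\phi_u(w)\chi(g)$ be a character of $W\times A$. We verify (\ref{eq:dual}) for $X\cup Y$, with $nM$ in place of $n$.

{\it Case 1: $\chi$ is nontrivial on $U$.} The set $Y$ is a union of cosets of $\{0\}\times U$, so $\theta(Y)=0$. As $\pi$ is surjective, $\chi\circ\pi$ is a nontrivial additive character of $\F_n$, say $\chi(\pi(x))=\psi(zx)$ with $z\in\F_n^\ast$. By (\ref{eq:X}) and Lemma~\ref{lem:gauss},
\[
\theta(X)=\sum_{g\in E}\chi(g)\sum_{w\in W}\phi_u(w)\,\psi\Bigl(\frac{z\,\Norm(w)}{\eta(g)}\Bigr)
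=-n\sum_{g\in E}\chi(g)\,\psi\Bigl(-\frac{\Norm(u)\,\eta(g)}{z}\Bigr)=-n\,\chi'(E),
\]
where $\chi'(g)=\chi(g)\psi(-\Norm(u)\eta(g)/z)$. Since $\eta$ is a homomorphism, $\chi'$ is a character of $A$. It agrees with $\chi$ on $H$, so it is nontrivial on $U$. In particular, $\chi'(A\setminus H)=0$.

The indicator function of $\Gamma$ can be written as $\rho+\sum_\alpha c_\alpha\alpha$, where $\alpha$ runs over the nontrivial characters of $\Lambda$. By (L2),
\[
\chi'(E)=M\sum_\alpha c_\alpha\,\alpha(F^\ast(\chi'))=M\bigl([F^\ast(\chi')\in\Gamma]-\rho\bigr).
\]
Consequently $\theta(X\cup Y)=nM\bigl(\rho-[F^\ast(\chi')\in\Gamma]\bigr)$, which has the required form.

{\it Case 2: $\chi$ is trivial on $U$.} Now $\theta$ is constant on each set $\{w\}\times(g+U)$. For $g\notin H$, this set contains exactly $\rho q$ elements of $X$, by (L1) and (\ref{eq:X}). Hence
\[
\theta(X)=\rho\,\theta\bigl(W\times(A\setminus H)\bigr).
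\]
Let $\xi$ be the character of $W\times(H/U)$ induced by $\theta$. This group has order $n_0^2$, where $n_0=nM/q$, and $\theta(W\times H)=qn_0^2\,[\xi\mbox{ is trivial}]$. Applying (\ref{eq:dual}) to $S$, we get
\[
\theta(Y)=q\,\xi(S)=\rho\,\theta(W\times H)+nM\bigl(\rho-[\xi\in S^\ast]\bigr).
\]
Thus
\[
\theta(X\cup Y)=\rho\,(nM)^2\,[\theta\mbox{ is trivial}]+nM\bigl(\rho-[\xi\in S^\ast]\bigr).
\]

This proves (\ref{eq:dual}). By the last formula, the trivial character lies in $(X\cup Y)^\ast$ exactly when the trivial character lies in $S^\ast$. Also, $0\in X\cup Y$ exactly when $0\in S$, and $\rho nM=q\rho n_0$ is an integer. So $X\cup Y$ is a $(\rho,\epsilon)$-set.
\end{proof}

We can now prove the main theorem.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Put $\rho=(r+\epsilon)/n$. The given set, with $0$ adjoined if $\epsilon=1$, is a $(\rho,\epsilon)$-set in $W$. It suffices to find a $(\rho,\epsilon)$-set in $W\times G$. Since $\rho p^b$ is an integer, we may fix $\Gamma\subseteq\Lambda$ with $|\Gamma|=\rho|\Lambda|$.

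We prove (2) by induction on $\sum_j\ell_j$, starting from the trivial group $G$. If $G$ is nontrivial, take the layer $(H,U)$ and the partial labelling from Lemma~\ref{lem:label}. The layer has size $p^{d_h}\le n$. By induction, $W\times(H/U)$ contains a $(\rho,\epsilon)$-set. By Lemma~\ref{lem:key}, so does $W\times G$.

For (1), the range $b\le s\le t$ is a special case of (2). The resulting group is again elementary abelian, and $\rho$, $\epsilon$ and $b$ are unchanged. We may therefore repeat the step with $t+s$ in place of $t$. If $2b\le s<3b$, we lift first by $b$ and then by $s-b$, which is allowed because $b\le s-b<2b\le t+b$. If $s\ge3b$, we lift by $s-b$, using induction on $s$, and then by $b$.
\end{proof}

\begin{remark}\label{rem:explicit}
(i) Take $A=\F_q\times\F_q$ and $H=U=\{0\}\times\F_q$. Regard $\eta$ as an injection $\F_q\to\F_n$ and $\pi$ as a surjection $\F_n\to\F_q$. The lifted set is then
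\[
\bigl\{(w,y,x)\ \big|\ y\ne0,\ \ x-\pi(\Norm(w)/\eta(y))\in yC\bigr\}\ \cup\ \bigl(S\times\{0\}\times\F_q\bigr),
\]
where $C\subseteq\F_q$ has size $\rho q$. If $q=n$ and $\eta,\pi$ are the identity, it consists of the quadrics $xy-\Norm(w)=cy^2$, $c\in C$, off their common tangent plane $y=0$, together with a cone over $S$ in that plane. For $q=3$ and $|C|=1$, the adjacency rule has the same shape as the one in \cite{Gol}. In general $\eta$ and $\pi$ need only be additive, so $\F_q$ need not be a subfield of $\F_n$. This is why no divisibility condition on $s$ appears.

(ii) The condition $s\ge b$ cannot be dropped in general; see Corollary~\ref{cor:sub}. Theorem~\ref{thm:main}~(1) says nothing about $t<s<2b$. This range is empty when $2b\le t+1$.
\end{remark}

We now apply Theorem~\ref{thm:main} to the three kinds of starters furnished by Theorem~\ref{thm:MX1}, beginning with the semi-primitive case.

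\begin{corollary}\label{cor:semi}
Let $q=p^m$ and $3m\le T\le4m$. For $1\le i\le p^{T-3m}$, the group $\Z_p^{2T}$ contains an $\NL_r(p^T)$ set with $r=iq^2(q-1)$. In particular, for every $T\ge6$ there are $\NL_r(p^T)$ sets for at least $p^{(T-9)/4}$ positive values of $r$.
\end{corollary}

\begin{proof}
Use Theorem~\ref{thm:unif} with $j=ip^{4m-T}\le q$, and then Theorem~\ref{thm:main}~(1) with $t=2m$, $\epsilon=0$ and $s=b=T-2m$. For $T\ge6$, the integer $m=\lceil T/4\rceil$ satisfies $3m\le T\le4m$ and $T-3m\ge(T-9)/4$.
\end{proof}

The case $T=3m$ gives the parameters of the complement of an elliptic quadric, and the case $T=4m$ gives parameters from \cite{FWXY}. The corollary fills in the dimensions between them. We turn to the subfield case.

\begin{corollary}\label{cor:sub}
Let $T>b\ge1$ and $r=p^{T-b}-1$. If $T=2b$ or $T\ge3b$, then $\Z_p^{2T}$ contains an $\NL_r(p^T)$ set. If $T<2b$, then no srg with these parameters exists.
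\end{corollary}

\begin{proof}
Apply Theorem~\ref{thm:main}~(1) to the empty set, with $t=b$ and $\epsilon=1$. If $T<2b$, put $c=T-b$. Then $T\ge2c+1$, so $\lambda=p^{2c}+p^c-2-p^T<0$.
\end{proof}

These parameters were known for $b\mid T$, from elliptic quadrics over $\F_{p^b}$, and for $p^b=4$, from the packings in \cite{CP13,JL}. We know of no other earlier infinite families. Corollary~\ref{cor:sub} settles all cases except $2b<T<3b$, which we leave open. Finally, we treat the sporadic examples of Schmidt and White \cite{SW02}.

\begin{corollary}\label{cor:spor}
Let $(p^t,e,k)$ be one of
\begin{gather*}
(3^5,11,5),\ (5^9,19,9),\ (3^{12},35,17),\ (7^9,37,9),\ (11^7,43,21),\ (17^{33},67,33),\\
(3^{53},107,53),\ (5^{18},133,33),\ (41^{81},163,81),\ (3^{144},323,161),\ (5^{249},499,249),
\end{gather*}
and let $r=k(p^t-1)/e$. For every $T\ge3t$ and $\epsilon\in\{0,1\}$, the group $\Z_p^{2T}$ contains an $\NL_{r'}(p^T)$ set with $r'=(r+\epsilon)p^{T-t}-\epsilon$.
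\end{corollary}

\begin{proof}
An $\NL_r(p^t)$ set in $\F_{p^{2t}}$ is given by \cite[Corollary 3.5]{MX14}. Apply Theorem~\ref{thm:main}~(1) with $b=t$.
\end{proof}

A smaller $b$ is sometimes available. For the first triple, $r+1=111$ is divisible by $3$, so we may take $s=b=4$ and obtain an $\NL_{8990}(3^9)$ set. The sets in Corollary~\ref{cor:pencil} can also serve as starters, as can any example found by computer.

\section{Remarks on association schemes}\label{sec:asso}

A symmetric association scheme is {\it amorphic} if every merging of its nontrivial classes is again an association scheme. The following result of Van Dam connects this notion with Section~\ref{sec:twist}.

\begin{theorem}[\cite{vD}]\label{thm:vD}
If the edge set of a complete graph is partitioned into srgs, all of negative Latin square type, then these graphs are the classes of an amorphic association scheme.
\end{theorem}

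Our construction respects partitions, so whole schemes can be lifted.

\begin{theorem}\label{thm:asso}
Let $n=p^t$ and $d\ge2$, and let $\Z_p^{2t}\setminus\{0\}$ be the disjoint union of $D_1,\dots,D_d$, where $D_i$ is an $\NL_{r_i}(n)$ set and only $D_1$ may be empty. Put $\epsilon_1=1$ and $\epsilon_i=0$ for $i\ge2$. Suppose that $1\le b\le t$ and $p^{t-b}\mid r_i+\epsilon_i$ for all $i$, and let $G$ and $s$ be as in Theorem~\ref{thm:main}. Then the nonzero elements of $\Z_p^{2t}\times G$ can be partitioned into $\NL_{r_i'}(np^s)$ sets, where $r_i'=(r_i+\epsilon_i)p^s-\epsilon_i$ for $1\le i\le d$. Their Cayley graphs form a $d$-class amorphic association scheme.
\end{theorem}

\begin{proof}
Put $\rho_i=(r_i+\epsilon_i)/n$. Counting elements gives $\sum_ir_i=n-1$, so $\sum_i\rho_i=1$. Hence $\Lambda$ has a partition into sets $\Gamma_i$ with $|\Gamma_i|=\rho_i|\Lambda|$. In Lemma~\ref{lem:key}, use the same $F$, $\eta$ and $\pi$ for all $i$. If the $(\rho_i,\epsilon_i)$-sets $S_i$ partition $W\times(H/U)$, then the corresponding sets $Y_i$ partition $W\times H$ and the sets $X_i$ partition $W\times(A\setminus H)$. Start from the partition $D_1\cup\{0\},D_2,\dots,D_d$ of $W$ and follow the proof of Theorem~\ref{thm:main}. This gives the required partition, and Theorem~\ref{thm:vD} applies.
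\end{proof}

\begin{corollary}
Let $0\le c\le m$ with $m\ge1$, and let $G=\prod_{j=1}^h\Z_{p^{\ell_j}}^{2d_j}$ with $m+c\le d_j\le2m$ for all $j$. Then $\Z_p^{4m}\times G$ carries an amorphic scheme with $p^c+1$ classes, all of which are Cayley graphs of negative Latin square type. In particular, for every $T\ge6$, the group $\Z_p^{2T}$ carries such a scheme with more than $p^{(T-9)/4}$ classes.
\end{corollary}

\begin{proof}
Let $q=p^m$. Let $D_1$ be one of the $q+1$ classes in Theorem~\ref{thm:unif}, and merge the other $q$ classes into $p^c$ sets of $p^{m-c}$ classes each. Then $r_1+1=q$, and $r_i=p^{m-c}(q-1)$ for $i\ge2$. So Theorem~\ref{thm:asso} applies with $t=2m$ and $b=m+c$. For the last assertion, take $m=\lceil T/4\rceil$, $c=T-3m$ and $G=\Z_p^{2(m+c)}$.
\end{proof}

\end{document}
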